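\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{letthm}{Theorem}
\renewcommand{\theletthm}{\Alph{letthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}
\def\V{\mathcal{V}}
\def\eps{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\NL}{NL}

\title[Archimedean Riemann--Zariski spaces]{Archimedean Riemann--Zariski spaces: topological rigidity and self-similarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the inverse limit of all birational models of a complex variety, each taken with its Euclidean topology. We prove that in dimension at least two this topological space remembers the complex structure. It determines the function field, and its germ along a fiber determines the analytic type of the corresponding normal singularity, in both cases up to complex conjugation. We deduce that a normal surface singularity is sandwiched if and only if this space is self-similar in a purely topological sense.
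\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(X,0)$ be a normal complex singularity. The usual topological spaces attached to it retain little of its analytic structure. For a surface, the archimedean link carries the same information as the weighted dual graph of the minimal good resolution \cite{Ne}. The non-archimedean link $\NL(X,0)$, and the space of valuations centered at $0$ with its Zariski topology, carry even less. By de Felipe \cite{dF}, neither of them distinguishes a rational surface singularity from a smooth point.

Teissier asked which singularities have self-similar Riemann--Zariski spaces. Fantini, Favre and Ruggiero \cite{FFR} gave an answer for surfaces by equipping $\NL(X,0)$ with its sheaf of analytic functions. They showed that this ringed space is self-similar exactly when $(X,0)$ is \emph{sandwiched}, that is, isomorphic to a singularity of a normal surface having a proper birational morphism to a smooth one. They also looked for a self-similarity property on the archimedean side, and reported that they had not found one.

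In this paper we consider the Riemann--Zariski space with its archimedean topology, and we show that no sheaf is needed. Let $K$ be a finitely generated extension of $\C$, and set
\[
\V(K)=\varprojlim_Y Y(\C),
\]
where $Y$ ranges over the projective models of $K$ and $Y(\C)$ has the Euclidean topology. This is a compact Hausdorff space, the algebraic counterpart of Hironaka's \emph{vo\^ute \'etoil\'ee} \cite{Hi}. If $X$ is a variety with function field $K$, the points having a center on $X$ form an open subset $\V(X)$, with a proper surjection $\pi_X\colon\V(X)\to X(\C)$. For $S\subset X(\C)$ we write $\V_S=\pi_X^{-1}(S)$. In particular $\V_0$ is the fiber above the point $0$. For a surface, $\V(X)$ is obtained from a resolution by blowing up every point, then every new point, and so on.

Our first result says that the analytic type of a singularity is a topological invariant of this space.

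\begin{letthm}\label{thmA}
Let $(X,0)$ and $(X',0')$ be points of normal complex algebraic varieties of dimension at least two. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item there is a homeomorphism from a neighborhood of $\V_0$ in $\V(X)$ onto a neighborhood of $\V_{0'}$ in $\V(X')$ that maps $\V_0$ onto $\V_{0'}$;
\item the analytic germ $(X,0)$ is isomorphic to $(X',0')$ or to its complex conjugate.
\end{enumerate}
\end{letthm}

The singularities need not be isolated. There is also a global statement, which describes all homeomorphisms.

\begin{letthm}\label{thmB}
Let $K$ and $K'$ be finitely generated extensions of $\C$ of transcendence degree at least two. Every homeomorphism $\V(K)\to\V(K')$ is induced by a field isomorphism $K'\to K$ whose restriction to $\C$ is the identity or the complex conjugation. In particular, for $d\ge2$,
\[
\mathrm{Homeo}\big(\V(\P^d)\big)=\mathrm{Bir}(\P^d_\C)\rtimes\Z/2\Z .
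\]
\end{letthm}

Thus a complex variety of dimension $d\geq 2$ is rational if and only if its space $\V(K)$ is homeomorphic to $\V(\P^d)$. The restriction on the dimension is necessary, since for a curve $\V(K)$ is a compact Riemann surface.

Next we obtain an archimedean form of \cite[Theorem A]{FFR}. All conditions but the first are purely topological.

\begin{letthm}\label{thmC}
Let $(X,0)$ be a normal complex surface singularity. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item\label{c1} $(X,0)$ is sandwiched;
\item\label{c2} some neighborhood of $\V_0$ is homeomorphic to an open subset of $\V(\C^2)$;
\item\label{c3} every point of $\V(X)$ has a basis of neighborhoods, each homeomorphic to a neighborhood of $\V_0$;
\item\label{c4} every nonempty open subset of $\V(X)$ contains a subset homeomorphic to a neighborhood of $\V_0$;
\item\label{c5} there is a continuous injection from a neighborhood of $\V_0$ into $\V(X)$ that maps $\V_0$ onto a proper subset of itself.
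\end{enumerate}
\end{letthm}

These three theorems follow from one local result, which asserts that continuity and injectivity force the Cauchy--Riemann equations.

\begin{letthm}\label{thmD}
Let $X$ and $X'$ be varieties of the same dimension $d\ge2$, with $X$ normal, and let $\Omega\subset X(\C)$ be a connected open set. Let $\Phi\colon\V_\Omega\to\V(X')$ be a continuous injection such that $\pi_{X'}\circ\Phi$ takes values in an affine open subset of $X'$.
\begin{enumerate}[label=(\alph*)]
\item There is a holomorphic or antiholomorphic map $f\colon\Omega\to X'(\C)$ such that $\pi_{X'}\circ\Phi=f\circ\pi_X$.
\item The set $\Omega^\circ$ of smooth points $p\in \Omega$ such that $f(p)$ is smooth and $f$ is a local diffeomorphism at $p$ is the complement of a proper analytic subset. For $p\in\Omega^\circ$ we have $\Phi(\V_p)=\V_{f(p)}$. In particular $f$ is injective on $\Omega^\circ$.
\end{enumerate}
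\end{letthm}

We do not assume that $\Phi$ respects the projections to any model. This is part of the conclusion.

The closest earlier results that we know are the reconstruction theorems of Koll\'ar--Lieblich--Olsson--Sawin \cite{KLOS} and Castle--O'Gorman \cite{CO}. They recover a variety from its Zariski topology, in which the subvarieties are given from the start. In $\V(K)$ we have only a Hausdorff topology, and the methods are analytic. The topology of infinite sequences of blowups was studied in a dynamical setting by Hubbard, Papadopol and Veselov \cite{HPV}.

Let us describe the proof of Theorem~\ref{thmD}, which is by induction on $d$. A continuous function on $\V_\Omega$ is constant on most fibers $\V_p$. For such a point $p$, an argument of dimension theory shows that $\Phi$ sends a piece of the exceptional divisor above $p$ to a piece of another divisor. In Section~\ref{sec:div} we prove that the induced map between these divisors is generically holomorphic or antiholomorphic. For $d\ge3$ this comes from the induction. For $d=2$ it comes from the rotational symmetry of weighted blowups and the theory of quasiconformal maps.

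In Section~\ref{sec:normal} we control $\Phi$ in the direction normal to the divisor. This shows that, along a dense set of directions at $p$, the map $\pi_{X'}\circ\Phi$ is close to a complex monomial or to its conjugate. In Section~\ref{sec:proof} we deduce holomorphy by applying Baire's theorem to the set where it fails. This last scheme is borrowed from the proof of the Looman--Menchoff theorem, see \cite[\S1.6]{NN}.

Theorems~\ref{thmA} and~\ref{thmB} are proved in Section~\ref{sec:AB}, and Theorem~\ref{thmC} in Section~\ref{sec:sand}. Only the latter relies on \cite{FFR}, together with a factorization theorem of Ruggiero \cite{Ru}. We do not classify self-similar singularities in dimension three or more; see Remark~\ref{rmk:higher}.

\section{Preliminaries on archimedean Riemann--Zariski spaces}

Varieties are irreducible and quasi-projective over $\C$. We identify them with their sets of complex points, and use the Euclidean topology unless otherwise stated. A \emph{model} of $K$ is a variety with function field $K$. Local coordinates on smooth models are always given by rational functions.

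\subsection{Places and divisors}
The points of $\V(K)$ are the places $K\to\C\cup\{\infty\}$ that are the identity on $\C$. Each $\varphi\in K$ thus defines a continuous function $\V(K)\to\P^1$, and these functions generate the topology. By resolution of singularities, the sets $\V_W$, with $W$ open in a smooth projective model, form a basis of open sets.

Let $p$ be a point of a model $X$. As $\pi_X$ is proper, every neighborhood of $\V_p$ contains $\V_W$ for some neighborhood $W$ of $p$. If $X$ is normal, then $\V_p$ is connected by Zariski's main theorem.

By a \emph{divisor} we mean a prime divisor $E$ in a smooth projective model. It lies \emph{over} $p$ if it is mapped to $p$. The strict transforms of $E$ are cofinal among the projective models of $\C(E)$, so their inverse limit identifies $\V(E)$ with a closed subset of $\V(K)$. For $W\subset E$ we write $\V(E)_W=\V(E)\cap\V_W$.

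\subsection{Density, fibers and dimension}

\begin{lem}\label{lem:dense}
Let $Y$ be a model, and let $Z$ be either $Y$ itself or, if $Y$ is smooth and projective, a divisor in $Y$. Let $W\subset Z$ be open. Any open subset of $\V(K)$ that meets $\V(Z)_W$ contains $\V_a$ for all $a$ in some nonempty open subset of $W$. In particular:
\begin{enumerate}[label=(\roman*)]
\item a closed set whose projection to $Y$ contains $W$ contains $\V(Z)_W$;
\item if $Z=Y$ and $S$ is dense in $W$, then $\V_S$ is dense in $\V_W$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that the open set is $\V_O$, where $O$ is open in a model $Y_1$ that is proper over $Y$, and that $O$ meets the strict transform $Z_1$ of $Z$ at a point above $W$. The morphism $Y_1\to Y$ is an isomorphism above a Zariski open set that meets $Z$. The trace of this set on $Z_1$ is dense, so it meets $O$ above $W$.
\end{proof}

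\begin{lem}\label{lem:const}
Let $\Omega$ be an open subset of a smooth model $Y$, and let $F$ be a continuous map from $\V_\Omega$ to a metric space. There is a countable union $\Sigma$ of subvarieties of codimension at least two in $Y$ such that $F$ is constant on $\V_p$ for every $p\in\Omega\setminus\Sigma$.
\end{lem}

\begin{proof}
Fix a compact set $C\subset\Omega$ and an integer $j\geq1$. Cover $\V_C$ by finitely many basic open sets on which the oscillation of $F$ is less than $1/j$. They all come from one model $Y_1$ proper over $Y$. The morphism $Y_1\to Y$ is an isomorphism outside a subset of codimension at least two of $Y$. For $p\in C$ outside this subset, $\V_p$ lies in one of our open sets. Now let $j$ vary and let $C$ exhaust $\Omega$.
\end{proof}

If $F$ is constant on $\V_p$, then $F(x)$ tends to this constant as $\pi_Y(x)\to p$.

We use covering dimension, for which we refer to \cite{En}. An inverse limit of compact spaces of dimension at most $r$ has dimension at most $r$. Moreover, let $C$ be a compact subset of an algebraic set of complex dimension at most $n$. If $\dim C\geq 2n$, then $C$ contains a nonempty open subset of an $n$-dimensional component. This follows from the countable sum theorem and from the fact that a $2n$-dimensional subset of $\mathbb R^{2n}$ has interior points.

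\begin{lem}\label{lem:dim}
Let $B$ be a closed coordinate ball in a smooth variety of dimension $n$, and let $\Psi\colon\V_B\to\V(K')$ be a continuous injection. Then any projective model of $K'$ is dominated by a smooth projective model $Y'$ such that $\pi_{Y'}\Psi(\V_B)$ has dimension at least $2n$.
\end{lem}

\begin{proof}
The preimages of the interior of $B$ in the higher smooth models are connected oriented $2n$-manifolds, and the maps between them are proper of degree one. By continuity of \v Cech cohomology we get $\check H^{2n}(\V_B,\V_{\partial B};\Z)=\Z$. Hence $\V_B$ has dimension at least $2n$. It is homeomorphic to $\Psi(\V_B)$, which is the inverse limit of its projections to the models $Y'$ under consideration.
\end{proof}

In particular, any nonempty open subset of $\V(K)$ determines the transcendence degree of $K$.

\subsection{\'Etale invariance}
The next lemma is a variant of a result of de Felipe and Teissier \cite{dFT}.

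\begin{lem}\label{lem:etale}
Let $g\colon X_1\to X$ be an \'etale morphism of varieties that is injective on an open set $W\subset X_1$. Then restriction of places gives a homeomorphism $\V_W\to\V_{g(W)}$.
\end{lem}

\begin{proof}
The map is continuous and proper, so it suffices to prove that it is bijective. Let $p\in W$, and let $R$ be the valuation ring of a place centered at $g(p)$. Let $R_1$ be the local ring of $\mathrm{Spec}\, R\times_XX_1$ at the point given by $p$ and the maximal ideal of $R$. It is a localization of an \'etale $R$-algebra, hence a valuation ring \cite[Tag 0ASJ]{St}. Its fraction field is $\C(X_1)$ and its residue field is $\C$. Any extension of the place that is centered at $p$ dominates $R_1$, so there is exactly one.
\end{proof}

\subsection{Fibers in dimension two}
Let $q$ be a point of a smooth surface. For a divisor $G$ over $q$ we have $\V(G)=G\cong\P^1$, and distinct divisors give disjoint spheres in $\V_q$.

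In any sequence of point blowups in which $G$ appears, the fiber above $q$ is a tree of rational curves. Collapse each connected component of the union of the other curves to the point where it meets $G$. In the limit we obtain a continuous retraction
\[
r_G\colon\V_q\longrightarrow G
\]
whose fibers are connected. It is locally constant on $\V_q\setminus G$, because a point of this set has its center outside $G$ on some model.

Let $(t,u)$ be coordinates at $q$, and let $k,l$ be coprime positive integers. Let $G$ be the \emph{monomial divisor} with $\ord_G(u)=k$ and $\ord_G(t)=l$. The function $u^l/t^k$ restricts to an isomorphism $G\to\P^1$, and it is constant on every other divisor over $q$. Therefore its restriction to $\V_q$ is $r_G$, once $G$ is identified with $\P^1$.

\section{The maps induced on divisors}\label{sec:div}

In this section and the next, $K$ and $K'$ have the same transcendence degree $d\ge2$, and $\Phi$ is a continuous injection from an open subset of $\V(K)$ to $\V(K')$. We set $n=d-1$. If $d\ge3$ we assume that Theorem~\ref{thmD} holds in dimension $n$.

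Let $p$ and $p'$ be points of models of $K$ and $K'$. We say that $(p,p')$ is \emph{matched} if $\Phi$ is defined on $\V_p$ and $\Phi(\V_p)\subset\V_{p'}$.

\subsection{Divisors are sent to divisors}

\begin{prop}\label{prop:div}
Let $(p,p')$ be matched and let $E$ be a divisor over $p$. Any nonempty open subset of $E$ contains a nonempty open set $W$ with the following property. There are a divisor $E'$ over $p'$ and a homeomorphism $\psi$ from $W$ onto an open subset of $E'$ such that $\Phi$ restricts to a homeomorphism
\[
\V(E)_W\longrightarrow\V(E')_{\psi(W)}
\]
lying above $\psi$. The sets $W$ and $\psi(W)$ lie in the smooth loci of $E$ and $E'$. If $d\ge3$, then $\psi$ is biholomorphic or antibiholomorphic.
\end{prop}

\begin{proof}
Choose a closed coordinate ball $B$ in the given open set, contained in a smooth affine open subset of $E$. Put $C=\Phi(\V(E)_B)\subset\V_{p'}$. By Lemma~\ref{lem:dim}, the projection of $C$ to some smooth projective model $Y'$ has dimension at least $2n$. This projection lies in the fiber above $p'$, which is an algebraic set of dimension at most $n$. It therefore contains a connected nonempty open subset $W'$ of the smooth locus of a divisor $E'$ over $p'$.

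By Lemma~\ref{lem:dense}, $C$ contains $\V(E')_{W'}$. Hence $\Phi^{-1}$ is a continuous injection from $\V(E')_{W'}$ to $\V(E)_B$. If $d=2$, this is an injection of $W'$ into the disc $B$, and we conclude by invariance of domain. If $d\ge3$, we apply Theorem~\ref{thmD} to it and take for $\psi$ the inverse of the resulting map, restricted as in part (b).
\end{proof}

\subsection{Coordinates}\label{ssec:coord}
We keep the notation of Proposition~\ref{prop:div}, and let $Y$ and $Y'$ be the models containing $E$ and $E'$. We shall replace $W$ several times by a nonempty open subset.

Call a point $a\in W$ \emph{good} if $(a,\psi(a))$ is matched. This holds as soon as $\pi_{Y'}\circ\Phi$ is constant on $\V_a$. By Lemma~\ref{lem:const}, the points that are not good lie in a countable union of proper subvarieties of $E$.

Choose coordinates $(t,u)=(t,u_1,\dots,u_n)$ on $Y$ near a good point, with $E=\{t=0\}$. Choose coordinates $(T,U)$ on $Y'$ near its image, with $E'=\{T=0\}$. After shrinking $W$, there is a box $P=\{|t|<\delta_0\}\times W$ such that $\pi_{Y'}\Phi(\V_P)$ lies in the chart $(T,U)$. For $x\in\V_P$ we abbreviate
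\[
t=t(x),\quad u=u(x),\quad T=T(\Phi(x)),\quad U=U(\Phi(x)).
\]
These are four continuous functions of $x$. We do not know yet that $(T,U)$ depends only on $(t,u)$.

\begin{prop}\label{prop:tangent}
After shrinking $W$ and $\delta_0$, the map $\psi$ is biholomorphic or antibiholomorphic, and there are $C>0$ and an integer $m_0\geq1$ such that
\begin{equation}\label{eq:holder}
|U-\psi(u)|\le C|t|^{1/m_0}\qquad\text{for all }x\in\V_P\text{ with }t\ne0 .
\end{equation}
\end{prop}

Replacing $K'$ by its complex conjugate does not change the space $\V(K')$, and replaces $T$, $U$ and $\psi$ by their conjugates. So whenever we know that $\psi$ is holomorphic or antiholomorphic, we may assume that it is holomorphic.

\subsection{Proof of Proposition~\ref{prop:tangent} when $d\ge3$}
Here we may assume that $\psi$ is holomorphic. We use the sup norm on $\C^n$. Fix $a\in W$, and let $Z\cong\P^{n-1}$ be the exceptional divisor of the blowup of $E$ at $a$, so that $\V(Z)\subset\V(E)$.

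\begin{lem}\label{lem:zone}
Let $N$ be an open subset of $\V(K)$ that meets $\V(Z)$. There are an integer $m\geq1$, a number $\delta>0$ and a nonempty open set $\Gamma\subset\P^{n-1}$ such that $N$ contains every $x\in\V_P$ satisfying
\begin{equation}\label{eq:zone}
0<|u-a|<\delta,\qquad [u-a]\in\Gamma,\qquad 0<|t|\le|u-a|^m .
\end{equation}
\end{lem}

\begin{proof}
We may assume that $N$ is defined by finitely many open conditions on the values of functions $\varphi_r\in K^\times$. Each $\varphi_r$ is a quotient of two nonzero elements of $\mathcal O_{Y,a}$. Write $u-a=s\cdot(1,\theta)$ with $\theta\in\C^{n-1}$. For bounded $\theta$, each of these elements has the form
\[
t^is^j\big(h(\theta)+O(s)+O(t/s^j)\big),
\]
where $h$ is a nonzero polynomial. By Lemma~\ref{lem:dense} applied to $Z$, the set $N$ contains a point $\xi\in\V(Z)$ lying above some $\theta_0$ at which none of these polynomials vanishes.

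Take $m$ larger than all the exponents $j$. Let $u\to a$ and $\theta\to\theta_0$ with $0<|t|\le|u-a|^m$. The expansions show that $\varphi_r(x)$ tends to $0$, to $\infty$, or to the quotient of the two values $h(\theta_0)$. Which case occurs is decided by the lexicographic order of the two pairs $(i,j)$, and in each case the limit is $\varphi_r(\xi)$. The lemma follows.
\end{proof}

For $j=1,2$, let $N_j$ be the open set where the rational functions $(U_i-\psi_i(a))/(U_j-\psi_j(a))$, for $i\ne j$, have absolute value less than $1/2$ at $\Phi(x)$. On $\V(E)_W$ we have $U=\psi(u)$. By density and continuity, these functions vanish at the images of the points of $\V(Z)$ lying above the direction $d\psi(a)^{-1}e_j$, where $e_j$ is the $j$-th basis vector. So Lemma~\ref{lem:zone} applies to $N_j$. It gives $m$, $\delta$, $\Gamma_1$ and $\Gamma_2$ such that
\begin{equation}\label{eq:angle}
|U_i-\psi_i(a)|\le\tfrac12|U_j-\psi_j(a)|\qquad(i\neq j)
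\end{equation}
whenever \eqref{eq:zone} holds with $\Gamma=\Gamma_j$.

These data can be chosen in a fixed countable set. By Baire's theorem, one choice works for all $a$ in a set $A$ that is dense in a nonempty open subset of $W$. Shrink $W$ to a ball that is relatively compact in this subset, and take $\delta_0$ small.

Given $x\in\V_P$ with $t\ne0$, we can now pick $a^1,a^2\in A$ such that
\[
[u-a^j]\in\Gamma_j\qquad\text{and}\qquad |t|^{1/m}<|u-a^j|<2|t|^{1/m}.
\]
Put $y^j=U-\psi(a^j)$. By \eqref{eq:angle} we have $|y^1|=|y^1_1|$ and $|y^2_1|\le|y^2|/2$. Therefore
\[
|y^1|\le|y^1-y^2|+\tfrac12|y^2|\le\tfrac32|y^1-y^2|+\tfrac12|y^1| .
\]
It follows that $|y^1|\le3|\psi(a^1)-\psi(a^2)|=O(|t|^{1/m})$, which gives \eqref{eq:holder}. \qed

\subsection{Proof of Proposition~\ref{prop:tangent} when $d=2$}
Now $\psi$ is only known to be a homeomorphism, and all but countably many points of $W$ are good.

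\begin{lem}\label{lem:monomial}
Let $a$ be a good point. For every large $m$ there are positive integers $k,l$ and a homeomorphism $\chi$ of $\P^1$ fixing $0$ and $\infty$ such that the rational functions
\[
b=\frac{(u-a)^m}{t}\in K\qquad\text{and}\qquad\beta=\frac{(U-\psi(a))^l}{T^k}\in K'
\]
satisfy $\beta\circ\Phi=\chi\circ b$ on $\V_a$.
\end{lem}

\begin{proof}
Put $a'=\psi(a)$, and let $G$ be a divisor over $a$. By Proposition~\ref{prop:div}, the sphere $\Phi(G)$ contains an open subset of a divisor $G'$ over $a'$. For $g\in G'$, the set $r_{G'}^{-1}(g)\setminus\{g\}$ is open and closed in $\V_{a'}\setminus\{g\}$. As $\Phi(G)\setminus\{g\}$ is connected, it does not meet this set. Hence $\Phi(G)\subset G'$, and equality holds by invariance of domain.

On a fiber of $r_G$, the map $r_{G'}\circ\Phi$ is continuous, and it is locally constant away from one point. Since the fiber is connected, the map is constant on it. Thus
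\begin{equation}\label{eq:retract}
r_{G'}\circ\Phi=\Phi\circ r_G\qquad\text{on }\V_a .
\end{equation}

Let $G_m$ be the monomial divisor with $\ord(u-a)=1$ and $\ord(t)=m$, and let $G'_m=\Phi(G_m)$. Let $\xi$ be the point of $\V(E)$ above $a$. The divisors $G_m$ are obtained by repeatedly blowing up the center of $\xi$, so they converge to $\xi$. Define coprime positive integers $k,l$ by
\[
l/k=\ord_{G_m'}(T)\big/\ord_{G'_m}(U-a').
\]
For any $j\geq 1$, the function $(U-a')^j/T$ has the value $\infty$ at $\Phi(\xi)\in\V(E')$. So it does not vanish on $G'_m$ for large $m$. This shows that $l/k\to\infty$ as $m\to\infty$. For large $m$ we therefore have
\[
b(\xi)=\infty,\qquad b|_{G_1}=0,\qquad\beta(\Phi(\xi))=\infty,\qquad\beta|_{G_1'}=0 .
\]

We claim that $G'_m$ is the monomial divisor $M$ on which $\beta$ is a coordinate. If not, then $\beta$ is constant on $G'_m$, and its value $c$ lies in $\C^*$ because $\ord_{G'_m}\beta=0$. The union of $M$ with the fibers of $r_M$ above $M\setminus\{c\}$ is connected and disjoint from $G'_m$, so $r_{G'_m}$ is constant on it. This union contains $\Phi(\xi)$ and $G'_1$. But \eqref{eq:retract} shows that $r_{G'_m}$ takes different values on $\Phi(\xi)$ and $G_1'$, a contradiction.

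The lemma now follows from \eqref{eq:retract}, with $\chi=\Phi|_{G_m}$.
\end{proof}

Consider the continuous functions $\rho\colon\{|b|\le2\}\to[0,\infty)$ such that $\rho(0)=0$ and $\mu:=\min_{|b|=1}\rho>0$, and fix a countable dense family of them. Let $0<\eps\le1/4$. Given $\rho$ in this family, an integer $m\ge3$, and positive rational numbers $q$ and $\delta<\delta_0$, let $A=A(\eps;m,q,\rho,\delta)$ be the set of $a\in W$ such that
\begin{equation}\label{eq:A}
\Big|\,|U-\psi(a)|-\rho\Big(\frac{(u-a)^m}{t}\Big)|T|^q\Big|\le\eps\mu|T|^q
\end{equation}
for all $x\in\V_P$ with $0<|t|<\delta$ and $|u-a|^m<2|t|$. The set $A$ is closed in $W$.

For fixed $\eps$, these countably many sets cover the good points. Indeed, by Lemma~\ref{lem:monomial} and the compactness of $\V_a$, the pair $(b,\beta\circ\Phi)$ is uniformly close to the graph of $\chi$ when $(t,u)$ is close to $(0,a)$. It suffices to take $q=k/l$ and $\rho$ close to $|\chi|^{1/l}$.

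Suppose that $a$ and $a+z$ belong to $A$, and let $x$ be a point with $u=a$ and $0<|t|=|z|^m<\delta$. Applying \eqref{eq:A} to $a$ and to $a+z$, we get
\begin{equation}\label{eq:circle}
\Big|\,|\psi(a+z)-\psi(a)|-\rho\Big(\frac{(-z)^m}{t}\Big)|T|^q\Big|\le2\eps\mu|T|^q .
\end{equation}
In particular $T\ne0$, since $\psi$ is injective.

\medskip
\noindent{\bf Step 1.} \emph{After shrinking $W$, the map $\psi$ or its conjugate is quasiconformal.}

Take $\eps=1/4$. By Baire's theorem one of the sets $A$ contains a disc, and we replace $W$ by this disc. Use \eqref{eq:circle} with the same $x$ for all $z$ on a small circle $|z|=r$. It shows that the ratio between the maximum and the minimum of $|\psi(a+z)-\psi(a)|$ on this circle is at most $1+2\mu^{-1}\max\rho$. This is the metric definition of quasiconformality. Hence $\psi$ lies in $W^{1,2}_{\rm loc}$ and is differentiable almost everywhere \cite[Chapter IV]{LV}.

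\medskip
\noindent{\bf Step 2.} \emph{The map $\psi$ is holomorphic or antiholomorphic.}

For almost every $a$, the map $\psi$ has a differential $L$ at $a$, and for each $\eps=1/j$ with $j\geq4$ the point $a$ is a density point of some set $A(\eps;m,q,\rho,\delta)$. Fix such a point and such a set. As $m\ge3$, there is an $m$-th root of unity $\zeta$ with argument in $[\pi/3,2\pi/3]$.

By density, we can find $z_i\to0$ with any prescribed limiting direction such that $a+z_i$ and $a+\zeta z_i$ lie in $A$. The value of $\rho$ in \eqref{eq:circle} is the same for $z_i$ and $\zeta z_i$, and it is at least $\mu$. We conclude that
\[
|L(\zeta z)|\le\frac{1+2\eps}{1-2\eps}\,|L(z)|\qquad\text{for all }z\in\C .
\]
Letting $\eps\to0$, we find a non-real $\zeta$ of modulus one such that $|L(\zeta z)|\le|L(z)|$ for all $z$. The minimum of $|L|$ on the unit circle is then attained in two independent real directions, so $L$ is a similarity or zero. By Step 1 and Weyl's lemma, $\psi$ is holomorphic or antiholomorphic.

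\medskip
\noindent{\bf Step 3.} \emph{The estimate.}

Return to the set $A$ of Step 1. Let $u$ lie in a smaller disc, let $t\ne0$ be small, and take $a=u$ and $|z|^m=|t|$. Then \eqref{eq:A} and \eqref{eq:circle} give
\[
|U-\psi(u)|\le\tfrac14\mu|T|^q\le\tfrac12|\psi(u+z)-\psi(u)|=O(|t|^{1/m}).
\]
This completes the proof of Proposition~\ref{prop:tangent}. \qed

\section{Asymptotics in the normal direction}\label{sec:normal}

\subsection{The normal coordinate}
We keep the notation of \S\ref{ssec:coord}, and assume that the conclusion of Proposition~\ref{prop:tangent} holds.

\begin{prop}\label{prop:normal}
Suppose that $\psi$ is holomorphic. For every $\eps\in(0,1/2)$ there are $a_0\in W$, $c\in\C^*$ and an integer $e\ge1$ such that
\[
|T-ct^e|\le\eps|ct^e|
\]
for all $x\in\V_P$ with $t\ne0$ and $(t,u)$ close enough to $(0,a_0)$. If $\psi$ is antiholomorphic, the same holds with $\bar t$ in place of $t$.
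\end{prop}

\begin{proof}
It suffices to treat the holomorphic case. Fix an integer $m>m_0$, and let $\eta>0$ be small in terms of $\eps$ and $m$. For a good point $a$, the formulas
\[
u-a=s\cdot(1,\theta),\qquad t=s^m\tau
\]
define coordinates $(s,\tau,\theta)\in\C\times\C^*\times\C^{n-1}$ on an open subset of a smooth model. In this model $\{s=0\}$ is an open subset of a divisor $G$ over $a$.

Apply Proposition~\ref{prop:div} to $G$ and the matched pair $(a,\psi(a))$. We get a divisor $G'$ over $\psi(a)$. Let $k$ and $l$ be the orders of $U_1-\psi_1(a)$ and $T$ along $G'$, which are both positive. The rational function
\[
\beta=(U_1-\psi_1(a))^l/T^k
\]
is a unit at the generic point of $G'$. So $\beta\circ\Phi$ takes values in $\C^*$ on the part of $\V(G)$ lying above some nonempty open subset of $\{s=0\}$. By Lemma~\ref{lem:const}, it is a nonzero finite constant on $\V_g$ for some $g$ in this subset. Hence there are $\gamma\in\Q(i)^*$, $\delta>0$ and a ball $\Theta\subset\C^*\times\C^{n-1}$ such that
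\begin{equation}\label{eq:beta}
|\beta(\Phi(x))/\gamma-1|<\eta\qquad\text{whenever }|s|<\delta\text{ and }(\tau,\theta)\in\Theta .
\end{equation}

The data $(k,l,\gamma,\delta,\Theta)$ can be chosen in a fixed countable set. By Baire's theorem, one choice works for all $a$ in a set $A$ that is dense in a neighborhood of some $a_0\in W$. Since $d\psi_1(a_0)\ne0$, we can pick $(\tau_0,\theta_0)\in\Theta$ such that $\lambda:=d\psi_1(a_0)\cdot(1,\theta_0)$ is nonzero.

Let $x$ be a point with $t\ne0$ and $(t,u)$ close to $(0,a_0)$. Choose $s_0$ with $s_0^m=t/\tau_0$, and then $a\in A$ with $u-a$ so close to $s_0\cdot(1,\theta_0)$ that \eqref{eq:beta} applies and the difference is at most $|s_0|^2$. As $m>m_0$, the estimate \eqref{eq:holder} gives
\[
U_1-\psi_1(a)=\psi_1(u)-\psi_1(a)+O(|t|^{1/m_0})=\lambda s_0\,(1+o(1)),
\]
where $o(1)$ tends to zero as $(t,u)\to(0,a_0)$. By \eqref{eq:beta} we have $T\neq0$, and $(\lambda s_0)^l/(\gamma T^k)$ is within $2\eta$ of $1$.

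Raising to the power $m$ eliminates the choice of $s_0$. Put $c_1=\lambda^{lm}\gamma^{-m}\tau_0^{-l}$. We obtain that the continuous function
\[
h=T^{km}/(c_1t^l)
\]
satisfies $|h-1|<\eps$ on $\V_Q$, where $Q$ is a small box around $(0,a_0)$ with $\{t=0\}$ removed.

Let $\widetilde T=T\,h^{-1/(km)}$, using the principal root. Then $\widetilde T^{km}=c_1t^l$. Since the fibers of $\V_Q\to Q$ are connected, $\widetilde T$ is constant on them and descends to a continuous function on $Q$. Letting $t$ turn around the origin, we see that $e=l/(km)$ is an integer and that $\widetilde T=ct^e$ for a constant $c$. Finally $|h^{1/(km)}-1|\le\eps$, because $km\ge2$.
\end{proof}

\subsection{An estimate along cones}
Let $\Omega$ be an open subset of a smooth model, with coordinates $z=(z_1,\dots,z_d)$. Suppose that $\Phi$ is defined on $\V_\Omega$, and that $F=\pi_{X'}\circ\Phi$ takes values in an affine open subset of a model $X'$, which we embed in $\C^r$.

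\begin{prop}\label{prop:cone}
Assume that $F$ is constant on $\V_p$, with value $p'$. Let $\eps>0$. Any nonempty open subset of $\P^{d-1}$ contains a nonempty open set $\Gamma\subset\{z_1\neq0\}$ for which there are $\delta>0$, an integer $\nu\ge1$ and $w\in\C^r\setminus\{0\}$ such that
\begin{equation}\label{eq:cone}
|F(x)-p'-z_1^\nu w|\le\eps|z_1|^\nu|w|
\qquad\text{for }x\in\V_{p+z},\ [z]\in\Gamma,\ 0<|z|<\delta ,
\end{equation}
or such that the same estimate holds with $\bar z_1^\nu w$ in place of $z_1^\nu w$.
\end{prop}

\begin{proof}
The pair $(p,p')$ is matched. Apply Section~\ref{sec:div} to the exceptional divisor $E\cong\P^{d-1}$ of the blowup of $p$ and to the given open set, with $t=z_1$ and $u=(z_2/z_1,\dots,z_d/z_1)$.

Let $\kappa\ge1$ be the least order along $E'$ of the coordinates of $\C^r$ centered at $p'$. Then $F-p'=T^\kappa H(T,U)$, where $H$ is a holomorphic map that does not vanish identically on $\{T=0\}$. Shrink $W$ so that $H(0,\cdot)$ has no zero on $\psi(W)$.

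Now apply Proposition~\ref{prop:normal}, with an error that is small in terms of $\eps$ and $\kappa$. As $(t,u)\to(0,a_0)$ with $t\neq0$, we have $T\to0$ by that proposition, and $U\to\psi(a_0)$ by \eqref{eq:holder}. So we may take $\nu=e\kappa$ and $w=c^\kappa H(0,\psi(a_0))$.
\end{proof}

\section{Proof of Theorem~\ref{thmD}}\label{sec:proof}

We argue by induction on $d\geq2$, so that the results of Sections~\ref{sec:div} and~\ref{sec:normal} are available. Write $F=\pi_{X'}\circ\Phi\colon\V_\Omega\to\C^r$ as above.

\subsection{Proof of (a) when $X$ is smooth}
Let $\Sigma=\bigcup_i\Sigma_i$ be given by Lemma~\ref{lem:const}, and let $f$ be the continuous map induced by $F$ on $\Omega\setminus\Sigma$.

Let $\Omega^+$ (respectively $\Omega^-$) be the set of points near which $F$ is the pullback of a holomorphic (respectively antiholomorphic) map. By Proposition~\ref{prop:cone}, such a map is not locally constant, so these two open sets are disjoint. As $\Omega$ is connected, it suffices to prove that the closed set
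\[
B=\Omega\setminus(\Omega^+\cup\Omega^-)
\]
is empty. Suppose that it is not, and work in a chart that meets $B$.

\medskip
\noindent{\bf Step 1.} \emph{A uniform estimate on a piece of $B$.}

Each $B\cap\Sigma_i$ is nowhere dense in $B$. Otherwise there is a ball $D$ meeting $B$ with $B\cap D\subset\Sigma_i$. The connected set $D\setminus\Sigma_i$ then lies in $\Omega^+$ or in $\Omega^-$, and the corresponding map extends across $\Sigma_i$, which has codimension at least two. By Lemma~\ref{lem:dense}, $F$ is the pullback of this extension on $\V_D$. This contradicts $B\cap D\neq\emptyset$.

Apply Proposition~\ref{prop:cone} with $\eps=1/4$ at each point of $B\setminus\Sigma$. If we relax $\eps$ to $1/2$, the data $(\Gamma,\delta,\nu,w)$ can be chosen in a fixed countable set. By Baire's theorem in $B$, one choice, with one of the two alternatives, works on a dense subset of a nonempty relatively open subset of $B$. After conjugating $K'$ if necessary, we may assume that it is the first alternative.

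Choose a basis of $\C^d$ whose directions lie in $\Gamma$, and call \emph{axial} the lines parallel to these directions. With respect to this basis, choose small polydiscs $\Delta\Subset\Delta_1$ centered at a point of the relatively open subset above. We take $\Delta_1$ of diameter less than $\delta$, with $F$ bounded on $\V_{\Delta_1}$. Since $\Gamma$ is open and $f$ is continuous on $\Omega\setminus\Sigma$, we obtain
\begin{equation}\label{eq:unif}
|F(x)-f(p)-z_1^\nu w|\le\tfrac12|z_1|^\nu|w|
\qquad\text{for }x\in\V_{p+z},\ [z]\in\Gamma,\ 0<|z|<\delta,
\end{equation}
for every $p\in(B\cap\Delta_1)\setminus\Sigma$.

\medskip
\noindent{\bf Step 2.} \emph{On $\V_\Delta$, the map $F$ is the pullback of a Lipschitz map.}

Almost every axial line $\Lambda$ misses $\Sigma$. On such a line $f$ is continuous, and it is harmonic off $B$. By \eqref{eq:unif} there is a constant $C$, independent of $\Lambda$, such that
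\begin{equation}\label{eq:lip}
|f(y)-f(p)|\le C|y-p|\qquad\text{for }p\in B\cap\Lambda\cap\Delta_1,\ y\in\Lambda\cap\Delta_1 .
\end{equation}

Let $R$ be the distance from $\Delta$ to the complement of $\Delta_1$. For $y\in(\Lambda\cap\Delta)\setminus B$, consider the largest disc in $\Lambda\setminus B$ centered at $y$ and of radius $R_y\le R$. The oscillation of $f$ on this disc is $O(R_y)$. This follows from the boundedness of $F$ if $R_y=R$, and from \eqref{eq:lip} otherwise. Hence the gradient of the harmonic map $f|_\Lambda$ at $y$ is uniformly bounded.

Any segment in $\Lambda\cap\Delta$ either misses $B$ or contains a point to which \eqref{eq:lip} applies. So $f$ is uniformly Lipschitz on almost every axial line in $\Delta$. Its distributional derivatives are therefore bounded, and $f$ agrees almost everywhere on $\Delta$ with a Lipschitz map. By continuity the two agree on $\Delta\setminus\Sigma$. By Lemma~\ref{lem:dense}, $F$ is the pullback of this Lipschitz map, which we still denote by $f$.

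It follows that Proposition~\ref{prop:cone} applies at every point of $\Delta$, and that \eqref{eq:unif} holds at every point of $B\cap\Delta$.

\medskip
\noindent{\bf Step 3.} \emph{The set $\Omega^-$ does not meet $\Delta$.}

Suppose that an axial line $\Lambda$ meets $\Omega^-\cap\Delta$, and that $\Lambda\cap\Delta$ is not contained in $\Omega^-$. Then there is an open disc in $\Lambda\cap\Omega^-$, relatively compact in $\Delta$, whose boundary contains a point $p\in B$. Parametrize this boundary as $p+(1+e^{i\vartheta})y$, where $y$ is a vector parallel to $\Lambda$.

As $f$ is antiholomorphic on the disc, the function
\[
\vartheta\longmapsto f\big(p+(1+e^{i\vartheta})y\big)-f(p)
\]
has no Fourier modes of positive frequency. By \eqref{eq:unif}, its distance in $L^2$ to $g(\vartheta)=(1+e^{i\vartheta})^\nu y_1^\nu w$ is at most $\|g\|/2$. But the positive frequencies carry the proportion $1-\binom{2\nu}{\nu}^{-1}\ge1/2$ of $\|g\|^2$. This is a contradiction.

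So every axial line that meets $\Omega^-\cap\Delta$ has its whole trace on $\Delta$ in $\Omega^-$. Thus $\Omega^-\cap\Delta$ is either empty or equal to $\Delta$. The second case is excluded since $\Delta$ meets $B$.

\medskip
\noindent{\bf Step 4.} \emph{The map $f$ is holomorphic on $\Delta$.}

Let $p\in B\cap\Delta$ be a point where $f$ is differentiable. Write its differential as $L=L'+L''$, with $L'$ complex linear and $L''$ antilinear. Consider an estimate \eqref{eq:cone} at $p$, with $\eps<1$. If $\nu\ge2$, it shows that $L$ vanishes on an open cone, so $L=0$. If $\nu=1$, we apply it to small multiples of $z$ and of $iz$, and get
\[
|L'z-z_1w|\le\eps|z_1||w|\quad\text{and}\quad|L''z|\le\eps|z_1||w|\qquad\text{for }[z]\in\Gamma .
\]
In the conjugate alternative, the roles of $L'$ and $L''$ are exchanged.

Proposition~\ref{prop:cone} provides such an estimate for every $\eps$, inside every nonempty open set of directions. Therefore $|L'z|\cdot|L''z|=0$ for all $z$, which means that $L'=0$ or $L''=0$. On the other hand, the same computation applied to \eqref{eq:unif} shows that either $L=0$ or $L'\ne0$. In all cases $L''=0$.

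By Rademacher's theorem and Step 3, the Lipschitz map $f$ satisfies $\bar\partial f=0$ almost everywhere on $\Delta$. Hence it is holomorphic, and $\Delta\subset\Omega^+$. This contradicts $B\cap\Delta\ne\emptyset$, and proves (a) when $X$ is smooth.

\subsection{End of the proof}
If $X$ is normal, the smooth locus of $\Omega$ is connected, and we obtain a holomorphic or antiholomorphic map $f$ on it. By normality $f$ extends to $\Omega$. The equality $F=f\circ\pi_X$ then holds everywhere by Lemma~\ref{lem:dense}. This proves (a).

To prove (b), take a closed coordinate ball $D$ in the smooth locus of $\Omega$. By Lemma~\ref{lem:dim}, the projection of $\Phi(\V_D)$ to some smooth model has nonempty interior. So $f(D)$ has nonempty interior in $X'$. By Sard's theorem $\Omega^\circ$ is nonempty, hence it is the complement of a proper analytic subset.

Now let $p\in\Omega^\circ$, and let $D$ be a small closed ball around $p$ on which $f$ is injective. The projection of the closed set $\Phi(\V_D)$ to $X'$ contains a neighborhood of $f(p)$. By Lemma~\ref{lem:dense}, $\Phi(\V_D)$ contains $\V_{f(p)}$, and so $\Phi(\V_p)=\V_{f(p)}$. As $\Phi$ is injective, $f$ is injective on $\Omega^\circ$. \qed

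\section{Reconstruction of singularities and of function fields}\label{sec:AB}

\subsection{Proof of Theorem~\ref{thmA}}
Let $\Phi$ be a homeomorphism as in (i). By Lemma~\ref{lem:dim}, $X$ and $X'$ have the same dimension. If $\Omega$ is a small connected neighborhood of $0$, then $\Phi(\V_\Omega)$ lies above an affine neighborhood of $0'$. Theorem~\ref{thmD} gives a holomorphic or antiholomorphic germ $f\colon(X,0)\to(X',0')$ covered by $\Phi$. Applied to $\Phi^{-1}$, it gives the inverse of $f$. This proves (ii).

Conversely, a variety and its complex conjugate have the same space $\V$, so we may assume that the two germs are isomorphic. By Artin's approximation theorem \cite[Corollary 2.6]{Ar}, they have a common \'etale neighborhood, and Lemma~\ref{lem:etale} gives (i). \qed

\subsection{Proof of Theorem~\ref{thmB}}
Let $\Phi\colon\V(K)\to\V(K')$ be a homeomorphism. The two fields have the same transcendence degree by Lemma~\ref{lem:dim}. Fix a smooth projective model $Y'$ of $K'$.

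Cover $\V(K)$ by finitely many sets $\V_W$, with $W$ connected and open in a smooth projective model, each of which is mapped by $\pi_{Y'}\circ\Phi$ into an affine open subset of $Y'$. Let $Y$ be a smooth projective model dominating all these models. By Theorem~\ref{thmD} we have $\pi_{Y'}\circ\Phi=f\circ\pi_Y$, where $f\colon Y\to Y'$ is locally holomorphic or antiholomorphic, and nowhere locally constant.

As $Y$ is connected, only one of the two types occurs. After conjugating $K'$ if necessary, $f$ is holomorphic, hence a morphism. It is birational by part (b) of Theorem~\ref{thmD}, so it induces a homeomorphism $\Phi_f\colon\V(K)\to\V(K')$.

It remains to see that $\Phi=\Phi_f$. Let $Y'_1\to Y'$ be a higher model. The projections of $\Phi$ and $\Phi_f$ to $Y_1'$ agree above the locus where $Y_1'\to Y'$ is an isomorphism. The preimage of this locus in $\V(K)$ is dense, so they agree everywhere. \qed

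\begin{rmk}
For a compact complex surface $S$, not necessarily algebraic, define $\V(S)$ as the inverse limit of all finite sequences of point blowups. Above a chart it is an open subset of $\V(\C^2)$, so the proof above applies to it. We obtain that $\V(S)$ and $\V(S')$ are homeomorphic if and only if $S$ is bimeromorphic to $S'$ or to its conjugate. This covers the Kato surfaces that appear in \cite[Theorem B]{FFR}.
\end{rmk}

\section{Topological self-similarity of sandwiched singularities}\label{sec:sand}

In this section we prove Theorem~\ref{thmC}. We need the following result.

\begin{thm}[\cite{FFR}, \cite{Ru}]\label{thm:strict}
A normal complex surface singularity that admits a non-invertible, generically injective holomorphic selfmap $f\colon(X,0)\to(X,0)$ is sandwiched.
\end{thm}

Indeed, by \cite[Theorem A]{Ru} such a germ is a local isomorphism followed by a modification. This is a Kato datum, and \cite[Theorem A]{FFR} shows that its existence characterizes sandwiched singularities.

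By Lemma~\ref{lem:etale}, the part of $\V(X)$ lying above a coordinate ball in a smooth model is homeomorphic to the part of $\V(\C^2)$ lying above a ball. We use this identification freely.

\subsection{The implications \ref{c1} $\Rightarrow$ \ref{c2} and \ref{c1} $\Rightarrow$ \ref{c3}}
Let $E_0$ be the exceptional curve of the blowup of the origin $o\in\C^2$. By Theorem~\ref{thmA} we may replace $(X,0)$ by an isomorphic germ. So we may assume that there is a proper birational morphism $X\to\C^2$ sending $0$ to $o$, and that $E_0$ lies over $0$. For a singular point this follows from \cite[Corollary 1.14]{Sp}, as explained in the proof of \cite[Lemma 4.3]{FFR}. For a smooth point we take $X=\C^2$.

Then $\V(X)=\V(\C^2)$, which gives \ref{c2}. Moreover $\V_0$ contains $\V_a$ for a general point $a\in E_0$. The group $\mathrm{GL}_2(\C)$ acts on $\V(\C^2)$, and it acts transitively on $E_0$. Hence every point of $\V_o$ belongs to $g(\V_0)$ for some $g\in\mathrm{GL}_2(\C)$.

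Now let $\xi\in\V(X)$. It has a basis of neighborhoods $\V_W$, where $W$ is a coordinate ball centered at the center of $\xi$ on a smooth model. Identify $W$ with a ball around $o$, and choose $g$ with $\xi\in g(\V_0)$. For a small neighborhood $\Omega$ of $0$ in $X$, the open set $g(\V_\Omega)$ contains $\xi$ and lies in $\V_W$. This proves \ref{c3}. \qed

\subsection{The implications \ref{c2} $\Rightarrow$ \ref{c4} and \ref{c3} $\Rightarrow$ \ref{c4}}
The second one is immediate. For the first, we may shrink the neighborhood of $\V_0$ so that its image lies above a ball in $\C^2$. Any nonempty open subset of $\V(X)$ contains the part lying above a coordinate ball, and all balls in $\C^2$ are affinely equivalent. \qed

\subsection{The implication \ref{c4} $\Rightarrow$ \ref{c5}}
Choose a smooth model $Y\to X$ whose fiber above $0$ is a curve, and a point $q$ on this curve. Let $W$ be a coordinate ball centered at $q$ and contained in an affine open subset of $Y$.

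By \ref{c4} there is a continuous injection $\Phi\colon\V_\Omega\to\V_W$, where $\Omega$ is a connected neighborhood of $0$. By Theorem~\ref{thmD}, it maps $\V_0$ into a single fiber $\V_{q'}$ with $q'\in W$. Shrinking $\Omega$ and composing with a translation of the chart, we may assume that $q'=q$. Then $\Phi(\V_0)\subset\V_q\subsetneq\V_0$. \qed

\subsection{The implication \ref{c5} $\Rightarrow$ \ref{c1}}
Let $\Phi$ be as in \ref{c5}. By Theorem~\ref{thmD}, near $\V_0$ it covers a holomorphic or antiholomorphic germ $f\colon(X,0)\to(X,0)$, which is injective outside a proper analytic subset. Replacing $\Phi$ by $\Phi\circ\Phi$, we may assume that $f$ is holomorphic.

Suppose that $f$ is invertible, and let $D$ be a small compact neighborhood of $0$. The projection of the closed set $\Phi(\V_D)$ to $X$ contains a neighborhood of $0$, so $\Phi(\V_D)$ contains $\V_0$ by Lemma~\ref{lem:dense}. Since $f^{-1}(0)=\{0\}$, we get $\Phi(\V_0)=\V_0$, contrary to our assumption. So $f$ is not invertible, and $(X,0)$ is sandwiched by Theorem~\ref{thm:strict}. \qed

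\begin{rmk}\label{rmk:higher}
Except for the appeal to Theorem~\ref{thm:strict}, the last argument is valid in every dimension $d\ge2$. It shows that a topological self-similarity as in \ref{c5} always covers a non-invertible, generically injective germ that is holomorphic or antiholomorphic. We make no claim that such a germ forces the singularity to be sandwiched when $d\ge3$.
\end{rmk}

\end{document}
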